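\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setenumerate{label=(\arabic*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\abs}[1]{|#1|}
\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\PSS}{\mathrm{PSS}}
\newcommand{\ind}{\mathrm{ind}}

\title[A short proof of the parametric Gromov width bound]{A short proof of the Bro\'ci\'c--Cant bound on the parametric Gromov width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bro\'ci\'c and Cant bound the capacity of a family of symplectic balls in a Liouville domain by the slope at which an equation $\PSS(\beta)=\Delta(\zeta_{1})\ast\zeta_{2}$ can be solved in Floer cohomology. Their proof builds a family Floer complex, and equips it with a product, a BV-operator and an action filtration. We prove the same theorem without these constructions. Stretching two necks of a pair-of-pants leads to an equation in which the circle parameter of the BV-operator no longer appears, and a dimension count finishes the argument.
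\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

A symplectic ball cannot be moved through a hole in a wall if the hole has smaller capacity than the ball; this is the \emph{symplectic camel theorem} \cite{EG91,Vit92,MT94}. In \cite{BC25}, Bro\'ci\'c and Cant read it as a bound on the size of a loop of balls, and they replace the loop by an arbitrary closed manifold $N$.

Let $\Omega$ be the interior of a $2n$-dimensional Liouville domain $(\bar{\Omega},\omega=\d\lambda)$, let $f:N\to\Omega$ be smooth, and write $B(a)=\set{z\in\C^{n}:\pi\abs{z}^{2}\le a}$. A \emph{family of balls of capacity $a$ centered on $f$} consists of:
\begin{enumerate}
\item an open cover $U_{j}$ of $N$ and smooth maps $F_{j}:U_{j}\times B(a)\to\Omega$, such that each $F_{j}(\eta,-)$ is a symplectic embedding sending $0$ to $f(\eta)$,
\item maps $g_{jl}:U_{j}\cap U_{l}\to U(n)$ with $F_{l}(\eta,z)=F_{j}(\eta,g_{jl}(\eta)z)$.
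\end{enumerate}
The supremum of the capacities of such families is the \emph{parametric Gromov width} $\mathrm{Gr}(f,\Omega)$. The purpose of this note is to give a short proof of the main theorem of \cite{BC25}, which bounds this number from above.

\subsection{Statement of the theorem}
\label{sec:statement}

Let $W$ be the completion of $\bar{\Omega}$, and let $V_{c}$ be the Floer cohomology, over $\Z/2\Z$, of a Hamiltonian on $W$ with slope $c$ at infinity. These groups carry a pair-of-pants product $\ast$, a BV-operator $\Delta$, and maps $\PSS:H^{*}(W)\to V_{c}$; the definitions are recalled in \S\ref{sec:structures}.

\begin{theorem}[{\cite[Theorem 7]{BC25}}]\label{theorem:main}
Let $\beta\in H^{*}(W)$ be a class whose mod $2$ intersection number $\beta\cdot f$ with $f$ is non-zero. If there are $c_{1},c_{2}>0$ and $\zeta_{i}\in V_{c_{i}}$ with:
\begin{equation}\label{eq:main}
  \PSS(\beta)=\Delta(\zeta_{1})\ast\zeta_{2}\quad\text{in }V_{c_{1}+c_{2}},
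\end{equation}
then $\mathrm{Gr}(f,\Omega)\le c_{1}+c_{2}$.
\end{theorem}

Here is the idea. A family of balls of capacity $a>c=c_{1}+c_{2}$ gives autonomous Hamiltonians $K_{\eta}\ge0$, $\eta\in N$, whose orbits of period at most $c$ have non-negative action, and for which the center $f(\eta)$ has action zero. Counting cylinders with output $f(\eta)$ defines a map $\mathfrak{e}:V_{c}\to\Z/2\Z$, which we apply to both sides of \eqref{eq:main}.

On the left we count planes. These have no energy, so they are constant, and the count is $\beta\cdot f$. On the right we count pairs-of-pants which are rigid in a family parametrized by $\R/\Z\times N$. When both input necks are stretched, the middle of the pair-of-pants loses all its energy and collapses to $f(\eta)$. Two cylinders remain. Since $K_{\eta}$ is autonomous, the $\R/\Z$-parameter can be removed by rotating the first cylinder. The limit then lies in a moduli space of negative dimension, so the count is zero.

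\subsection{Comparison with earlier work}
\label{sec:earlier}

\subsubsection{The original proof}

The only earlier proof known to us for general $N$ is the one in \cite{BC25}, and we keep its starting point. The map $\mathfrak{e}$, the use of Hamiltonians for which the center has least action, and the fact that $\mathfrak{e}(\PSS(\beta))\ne0$ all come from \cite[\S3.5]{BC25}. We reprove what we need. For the last fact, the sign $K_{\eta}\ge0$ replaces their adiabatic center of mass argument.

The main difference is the treatment of $\Delta(\zeta_{1})\ast\zeta_{2}$. For this, \cite[\S3.6]{BC25} constructs a family Floer complex in the style of \cite{Hut08} and a comparison map into it. It then defines family versions of $\ast$, $\Delta$ and $\mathfrak{e}$, and shows that each is compatible with the comparison map. Finally it introduces an action filtration, which the operations respect up to errors controlled by a pseudogradient on $N$ with short flow lines.

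All of this is replaced here by Lemma \ref{lemma:confinement} and Proposition \ref{proposition:product}. Two ingredients of that section survive in them: splitting the Hamiltonian into two proportional parts, and using the extra dimension supplied by $\Delta$. No Morse theory on $N$ is used, the functions $K_{\eta}$ are never made non-degenerate, and no gluing is performed at the stretched necks. The comparison with string topology in \cite[\S4]{BC25}, which produces solutions of \eqref{eq:main} in examples, is a separate result and is not revisited.

\subsubsection{Other sources}

When $N$ is a point, $\mathfrak{e}$ is a form of Viterbo's restriction map to a ball \cite{Vit99}. In that case Theorem \ref{theorem:main} also follows from the compatibility of restriction with the three structures; see \cite{Rit13}, and \cite{BC26} for a filtered statement. We do not use these results. Connection one-forms of the shape $K\alpha$ with $\d\alpha\le0$ come from \cite{Sei08,AS10}. Ruling out rigid solutions by the rotational symmetry of an autonomous equation is a classical device; see, e.g., \cite{HS95,FHS95}.

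\subsection{Conventions}
\label{sec:conventions}

All counts are mod $2$. As in \cite{BC25}, a class $\beta\in H^{*}(W)$ is represented by a smooth proper map $C:S\to W$. For $C$ transverse to $f$, the number $\beta\cdot f$ counts the isolated solutions of $C(\sigma)=f(\eta)$.

Let $r\in[1,\infty)$ be the radial coordinate on the end of $W$; sublevel sets of $r$ are understood to contain $\Omega$. We set $\omega(-,X_{H})=\d H$, so that $\lambda(X_{r})=r$. The set $\mathrm{Spec}$ of periods of closed orbits of $X_{r}$ has measure zero. The action of a loop is:
\begin{equation*}
  A(\gamma)=\int_{0}^{1}H_{t}(\gamma(t))\,\d t-\int\gamma^{*}\lambda.
\end{equation*}
One $\omega$-compatible almost complex structure $J$ is fixed throughout. On $\set{r\ge1}$ it is Liouville invariant and satisfies $\d r\circ J=-\lambda$. It never depends on the domain or on any parameter.

\section{Background on Floer cohomology}
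\label{sec:background}

This section fixes notation and states the standard results which we use. None of them involves the balls.

\subsection{Floer's equation}
\label{sec:floer-equation}

Let $\Sigma$ be a plane, a cylinder, or a pair-of-pants, with one negative end $(-\infty,0]\times\R/\Z$ and $k=0,1,2$ positive ends $[0,\infty)\times\R/\Z$. A \emph{connection one-form} is a one-form $\mathfrak{a}$ on $\Sigma$, valued in $C^{\infty}(W)$, such that:
\begin{enumerate}
\item on $\set{r\ge2}$ we have $\mathfrak{a}=r\alpha$, for a real one-form $\alpha$ with $\d\alpha\le0$,
\item far out in each end $\mathfrak{a}=H_{t}\d t$, where $H_{t}=br$ on $\set{r\ge2}$ for some positive $b\notin\mathrm{Spec}$, called the \emph{slope}.
\end{enumerate}
If $\mathfrak{a}=G\d s+H\d t$ in a holomorphic coordinate $s+it$, Floer's equation for a map $u:\Sigma\to W$ reads:
\begin{equation}\label{eq:floer}
  \bd_{s}u-X_{G}(u)+J(\bd_{t}u-X_{H}(u))=0.
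\end{equation}
Solutions are required to converge to non-degenerate $1$-periodic orbits: the \emph{output} $\gamma_{0}$ at the negative end, and the \emph{inputs} $\gamma_{1},\dots,\gamma_{k}$ at the positive ends. A moduli space of solutions, or the family of forms defining it, is \emph{regular} if it is cut out transversally. Its isolated points are then called \emph{rigid}.

A Hamiltonian $H_{t}$ as in (2) is \emph{admissible} if its $1$-periodic orbits are non-degenerate and its Floer cylinders are regular. This holds generically \cite{FHS95}. The Hamiltonians at positive ends will always be admissible.

\subsection{Standard results}
\label{sec:standard}

\subsubsection{Energy identity}

The energy of a solution is $E(u)=\int\abs{\bd_{t}u-X_{H}}^{2}\d s\,\d t$. Stokes' theorem gives:
\begin{equation}\label{eq:energy}
  E(u)=A(\gamma_{0})-\sum_{i=1}^{k}A(\gamma_{i})+\int_{\Sigma}\mathfrak{r}(u),
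\end{equation}
where $\mathfrak{r}=(\bd_{s}H-\bd_{t}G+\omega(X_{G},X_{H}))\,\d s\wedge\d t$ is the curvature. The identity also holds if the positive ends are cut off along circles, with $\gamma_{1},\dots,\gamma_{k}$ the boundary loops. If $\mathfrak{a}=K\alpha$ for a single function $K$ on $W$, then $\mathfrak{r}=K\d\alpha$.

\subsubsection{A priori bounds}
\label{sec:bounds}

Every solution stays in $\set{r\le2}$, by the maximum principle \cite[Lemma 7.2]{AS10}; see also \cite{Rit13}. In a compact family of connection one-forms, \eqref{eq:energy} therefore bounds the energy. Exactness of $\omega$ excludes bubbling, so each derivative of $u$ is uniformly bounded as well, for a metric on $\Sigma$ which is cylindrical in the ends. These bounds persist when one lengthens a neck on which $\mathfrak{a}=H_{t}\d t$, since such a neck has no curvature.

\subsubsection{Index formula}

The linearization of \eqref{eq:floer} at $u$, with $\mathfrak{a}$ held fixed, is Fredholm of index:
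\begin{equation}\label{eq:index}
  \ind(u)=n(1-k)-\mu(\gamma_{0})+\sum_{i=1}^{k}\mu(\gamma_{i});
\end{equation}
see \cite{Sch95} or \cite[Lecture 5]{Wen16}. Here $\mu$ is the Conley--Zehnder index in a trivialization of $u^{*}TW$. It is normalized so that the path $e^{2\pi i\tau t}$, $t\in[0,1]$, on $\C^{n}$ has index $n$ when $0<\tau<1$. In particular, $\ind$ is additive under concatenation. A regular moduli space for a family parametrized by a manifold $P$ has dimension $\ind(u)+\dim P$.

\subsubsection{Transversality}
\label{sec:transversality}

Let $U$ be a finite open cylinder in an end, on which $\alpha=b\,\d t$ with $b>0$ and $b\notin\mathrm{Spec}$. Any family becomes regular after a generic parameter-dependent perturbation of the $\d t$-component of $\mathfrak{a}$ which vanishes outside $U\times\set{r<2}$.

This is the usual Sard--Smale argument, which applies provided every solution sends some point of $U$ into $\set{r<2}$. If a solution did not, then $r\circ u=2$ on $U$, and applying $\d r$ to the equation would give $u^{*}\lambda=2b\,\d t$ there. The energy density $u^{*}\omega-b\,\d(r\circ u)\wedge\d t$ would vanish on $U$, forcing $b\in\mathrm{Spec}$.

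\subsubsection{Breaking and gluing}
\label{sec:gluing}

Along an end or a lengthening neck with an admissible Hamiltonian, a sequence of solutions obeying the above bounds subconverges up to the breaking of finitely many Floer cylinders, each of positive index. Conversely, regular rigid solutions with matching asymptotics can be glued, uniquely for each large gluing length. As a result, rigid counts are chain maps, homotopic families give chain homotopic maps, and the count for a glued family induces the composition. See \cite{Sch95,Sal99,Rit13,Abo15}.

\subsection{The three structures}
\label{sec:structures}

For positive $c\notin\mathrm{Spec}$, one sets $V_{c}=\mathrm{HF}(H_{t})$, where $H_{t}$ is admissible of slope $c$. The operations count rigid solutions as follows:
\begin{enumerate}
\item $\ast:V_{c_{1}}\otimes V_{c_{2}}\to V_{c_{1}+c_{2}}$ counts pairs-of-pants.
\item $\Delta:V_{c}\to V_{c}$ counts pairs $(\theta,u)$, where $\theta\in\R/\Z$ and $u$ is a cylinder with Hamiltonian $H_{t}$ at the output and $H_{t-\theta}$ at the input. An input $\gamma(t-\theta)$ is recorded as the generator $\gamma$.
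\item $\PSS(\beta)$ counts pairs $(\sigma,u)$, where $\sigma\in S$ and $u$ is a plane with $u(0)=C(\sigma)$; compare \cite{PSS96}.
\end{enumerate}
Our data are special cases of those allowed in \cite{BC25} (for $\Delta$, after rotating the cylinder by $\theta$), so the groups and operations are the same. For $c\in\mathrm{Spec}$, the group $V_{c}$ is the inverse limit over larger slopes. All three structures commute with the continuation maps $V_{c}\to V_{c'}$, $c\le c'$.

\section{Solutions whose output is the center of a ball}
\label{sec:centers}

Fix a family of balls of capacity $a$ centered on $f$, and a number $c\in(0,a)$ outside $\mathrm{Spec}$. The image $B_{\eta}$ of $F_{j}(\eta,-)$ and the function $\abs{z}$ on it do not depend on $j$.

\subsection{Hamiltonians with non-negative action}
\label{sec:hamiltonians}

\begin{lemma}\label{lemma:K}
There are smooth functions $K_{\eta}:W\to[0,\infty)$, depending smoothly on $\eta\in N$, and a number $\delta_{0}>0$ such that:
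\begin{enumerate}
\item\label{K1} $K_{\eta}=r$ on $\set{r\ge2}$,
\item\label{K2} $\set{K_{\eta}\le\delta_{0}}$ is a smaller concentric ball in $B_{\eta}$, on which $K_{\eta}=\pi\abs{z}^{2}/a$,
\item\label{K3} for $0<b\le c$, every $1$-periodic orbit of $bK_{\eta}$ has non-negative action.
\end{enumerate}
\end{lemma}
\begin{proof}
Pick $\kappa$ with $1<\kappa<\min\set{2,a/c}$. There is a smooth $\phi:[0,a]\to[0,\kappa]$ with $0\le\phi'<1/c$ which equals $x/a$ near $0$ and $\kappa$ near $a$. Let $h$ be a convex smoothing of $\max\set{\kappa,r}$ which equals $\kappa$ near $r=1$ and $r$ for $r\ge2$. Define:
\begin{equation*}
  K_{\eta}=
  \begin{cases}
    \phi(\pi\abs{z}^{2})&\text{on }B_{\eta},\\
    \kappa&\text{on }\Omega\setminus B_{\eta},\\
    h(r)&\text{on }W\setminus\Omega.
  \end{cases}
\end{equation*}
Properties \ref{K1} and \ref{K2} are clear. On $B_{\eta}$ the flow of $bK_{\eta}$ is $z\mapsto e^{2\pi ib\phi't}z$, with $0\le b\phi'<1$. Hence all $1$-periodic orbits in $\Omega$ are constant, with action $bK_{\eta}\ge0$. An orbit outside $\Omega$ has action $b(h-rh')$. This is non-negative, since $h-rh'$ is non-increasing and vanishes for $r\ge2$.
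\end{proof}

For $0<b\le c$, the flow of $bK_{\eta}$ on $\set{K_{\eta}\le\delta_{0}}$ is $e^{2\pi ibt/a}$. Thus $f(\eta)$ is the only $1$-periodic orbit in this set. It is non-degenerate, its action is $0$, and its Conley--Zehnder index is $n$. By \eqref{eq:index}, \emph{the constant map at $f(\eta)$ has index zero} on each of our domains, whenever all the asymptotic Hamiltonians are of the form $bK_{\eta}$ with $0<b\le c$.

\subsection{A confinement lemma}
\label{sec:confinement}

The other orbits of $bK_{\eta}$ are degenerate, and the next lemma keeps solutions from breaking along them. Let $\Sigma$ be the cylinder or the pair-of-pants. Let $\alpha$ be a closed one-form equal to $c\,\d t$ on the negative end and to $b_{i}\d t$ on the $i$th positive end, with $0<b_{i}\le c$. Write $\Sigma(R)$ for the surface obtained by removing $\set{s>R}$ from each positive end.

\begin{lemma}\label{lemma:confinement}
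Let $R_{\nu}\to\infty$, and let $u_{\nu}:\Sigma(R_{\nu})\to\set{r\le2}$ solve \eqref{eq:floer} for $\mathfrak{a}=K_{\eta_{\nu}}\alpha$, with output $f(\eta_{\nu})$. Suppose that the energy and each derivative of $u_{\nu}$ are uniformly bounded. Then for each $\delta>0$ there is an $L$ such that, for all large $\nu$:
\begin{equation*}
  K_{\eta_{\nu}}\circ u_{\nu}<\delta\quad\text{on }\Sigma(R_{\nu}-L).
\end{equation*}
\end{lemma}
\begin{proof}
Suppose this fails for some $\delta$, which we may take less than $\delta_{0}$. The function $K_{\eta_{\nu}}\circ u_{\nu}$ tends to $0$ at the negative end. So, after passing to a subsequence with $\eta_{\nu}\to\eta$, there are $L_{\nu}\to\infty$ with $2L_{\nu}\le R_{\nu}$, and points:
\begin{equation*}
  p_{\nu}\in\Sigma(R_{\nu}-2L_{\nu})\quad\text{with}\quad K_{\eta_{\nu}}(u_{\nu}(p_{\nu}))=\delta.
\end{equation*}

Let $E$ bound the energies. In the $i$th positive end there is some $s\in[R_{\nu}-L_{\nu},R_{\nu}]$ for which the loop $\gamma_{i,\nu}=u_{\nu}(s,-)$ satisfies:
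\begin{equation*}
  \int_{0}^{1}\abs{\gamma_{i,\nu}'-b_{i}X_{K_{\eta_{\nu}}}(\gamma_{i,\nu})}^{2}\,\d t\le E/L_{\nu}.
\end{equation*}
Along a further subsequence, these loops converge in $C^{1}$ to $1$-periodic orbits of $b_{i}K_{\eta}$. Hence $\lim A(\gamma_{i,\nu})\ge0$, by Lemma \ref{lemma:K}\ref{K3}. Cut the positive ends along these loops. The output has action zero and $\d\alpha=0$, so \eqref{eq:energy} yields:
\begin{equation*}
  0\le E(u_{\nu}|_{\Sigma(R_{\nu}-L_{\nu})})\le-\sum_{i}A(\gamma_{i,\nu}).
\end{equation*}
Therefore the energy on $\Sigma(R_{\nu}-L_{\nu})$ tends to zero.

Now take a $C^{\infty}_{\mathrm{loc}}$ limit of $u_{\nu}$ around $p_{\nu}$, translating in $s$ if $p_{\nu}$ escapes into an end. The limit $u$ is defined on $\Sigma$ or on a full cylinder, and it has zero energy, i.e., $\d u=X_{K_{\eta}}\otimes\alpha$. Thus $K_{\eta}\circ u$ is constant, and so equals $\delta$. A circle in an end of the domain of $u$ is then a $1$-periodic orbit of $bK_{\eta}$ on $\set{K_{\eta}=\delta}$, for some $0<b\le c$. We saw in \S\ref{sec:hamiltonians} that there is no such orbit.
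\end{proof}

\subsection{The evaluation map}
\label{sec:evaluation}

Consider a family of connection one-forms whose parameters include $\eta\in N$. We call it \emph{centered} if its Hamiltonian at the negative end is $cK_{\eta}$, while those at the positive ends are admissible and independent of $\eta$. For such a family we only consider solutions with output $f(\eta)$.

Fix an admissible $H_{t}$ of slope $c$, and a regular centered family on the cylinder, parametrized by $N$, with $H_{t}$ at the input. Let $\mathfrak{e}(\gamma)$ be the number of rigid solutions $(\eta,u)$ with input $\gamma$.

\begin{lemma}\label{lemma:evaluation}
This count induces a linear map $\mathfrak{e}:V_{c}\to\Z/2\Z$. Moreover:
\begin{enumerate}
\item\label{e1} Take any centered family on the plane, parametrized by $N$, for which the space of triples $(\sigma,\eta,u)$ with $u(0)=C(\sigma)$ is regular. Then $\mathfrak{e}(\PSS(\beta))$ is the number of rigid triples.
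\item\label{e2} Let $H^{1}_{t},H^{2}_{t}$ be admissible, with slopes adding up to $c$. Take any regular centered family on the pair-of-pants, parametrized by $(\theta,\eta)\in\R/\Z\times N$, with $H^{1}_{t-\theta}$ and $H^{2}_{t}$ at the inputs. Then the count of rigid solutions induces the map $\zeta_{1}\otimes\zeta_{2}\mapsto\mathfrak{e}(\Delta(\zeta_{1})\ast\zeta_{2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only the negative end falls outside \S\ref{sec:standard}. Far out in it, write $u=F_{j}(\eta,w)$. Then $w$ tends to $0$, and solves Floer's equation for the fixed non-degenerate Hamiltonian $c\pi\abs{z}^{2}/a$ and an almost complex structure depending smoothly on $\eta$. So the Fredholm theory is the usual one.

Next consider a sequence of solutions obeying the bounds of \S\ref{sec:bounds}, with $\eta_{\nu}\to\eta$. Apply Lemma \ref{lemma:confinement} to the half-cylinder on which $\mathfrak{a}=cK_{\eta_{\nu}}\d t$, translated so as to become $(-\infty,\nu]\times\R/\Z$. It shows that, for any neighborhood of $f(\eta)$, some fixed half-cylinder in the negative end is mapped into that neighborhood for all large $\nu$. Thus every $C^{\infty}_{\mathrm{loc}}$ limit has output $f(\eta)$, and the convergence is uniform on the end. The usual exponential estimate near a non-degenerate orbit makes it $W^{1,p}$ convergence there. In short, nothing breaks off at the output.

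Consequently \S\ref{sec:gluing} applies unchanged to centered families, to their homotopies, and to their gluings along admissible Hamiltonians. The ends of the one-dimensional spaces of cylinders give $\mathfrak{e}\circ d=0$, where $d$ is the Floer differential. Gluing the data for $\PSS$ to the data for $\mathfrak{e}$ produces one family for which \ref{e1} holds. Gluing the data for $\Delta$, $\ast$ and $\mathfrak{e}$ produces one for which \ref{e2} holds. Centered families with given asymptotics form a convex set, so any other regular family is homotopic to the glued one and gives the same count on cohomology.
\end{proof}

\subsection{Evaluating a PSS class}
\label{sec:pss}

\begin{proposition}\label{proposition:pss}
For every $\beta\in H^{*}(W)$ we have $\mathfrak{e}(\PSS(\beta))=\beta\cdot f$.
\end{proposition}
\begin{proof}
Parametrize $\C\setminus\set{0}$ by $e^{-2\pi(s+it)}$. Use the centered family $K_{\eta}\rho(s)\d t$, where $\rho$ is non-increasing, $\rho=c$ for $s\le0$, and $\rho=0$ for $s\ge1$. By \eqref{eq:energy}, every solution satisfies:
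\begin{equation*}
  \int\abs{\bd_{s}u}^{2}\,\d s\,\d t=\int\rho'(s)K_{\eta}(u)\,\d s\,\d t\le0.
\end{equation*}
So for each $\eta$ the unique solution is the constant map at $f(\eta)$.

The linearized equation at this solution is Floer's equation on the vector space $T_{f(\eta)}W$ for the form $Q\rho(s)\d t$, where $Q\ge0$ is the quadratic part of $K_{\eta}$. Elements of its kernel decay exponentially as $s\to-\infty$, so the same identity shows that they vanish. Since the index is zero, the linearized operator is invertible.

The space of solutions $(\eta,u)$ is therefore a regular copy of $N$, on which the map $(\eta,u)\mapsto u(0)$ equals $f$. Choose $C$ transverse to $f$ and apply Lemma \ref{lemma:evaluation}\ref{e1}.
\end{proof}

\subsection{Evaluating a product}
\label{sec:product}

\begin{proposition}\label{proposition:product}
Let $c=c_{1}+c_{2}$, where $c_{1},c_{2}$ are positive and not in $\mathrm{Spec}$. Then $\mathfrak{e}(\Delta(\zeta_{1})\ast\zeta_{2})=0$ for all $\zeta_{i}\in V_{c_{i}}$.
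\end{proposition}
\begin{proof}
For $i=1,2$, pick an admissible $H^{i}_{t}$ of slope $c_{i}$. Pick also Hamiltonians $G^{i}_{\eta,s,t}$, equal to $c_{i}r$ on $\set{r\ge2}$, with:
\begin{equation*}
  G^{i}_{\eta,s,t}=c_{i}K_{\eta}\ \text{ for }s\le0,\qquad G^{i}_{\eta,s,t}=H^{i}_{t}\ \text{ for }s\ge1.
\end{equation*}
Since $c=c_{1}+c_{2}$, the pair-of-pants $\Sigma$ carries a closed one-form $\alpha$ as in \S\ref{sec:confinement} with $b_{i}=c_{i}$. For each integer $R\ge1$, define a centered family by:
\begin{equation*}
  \mathfrak{a}^{R}_{\theta,\eta}=
  \begin{cases}
    K_{\eta}\alpha&\text{on }\Sigma(R),\\
    G^{1}_{\eta,s-R,t-\theta}\,\d t&\text{on the first positive end},\\
    G^{2}_{\eta,s-R,t}\,\d t&\text{on the second positive end}.
  \end{cases}
\end{equation*}
The formulas agree on the overlaps because $K_{\eta}$ is autonomous.

Let $\mathcal{M}$ be the space of triples $(\eta,v_{1},v_{2})$, where $v_{i}$ is a cylinder solving \eqref{eq:floer} for $G^{i}_{\eta,s,t}\d t$ with output $f(\eta)$. Note that $\theta$ does not appear in $\mathcal{M}$. Perturb $G^{1}$ and $G^{2}$ independently over $0<s<1$. By \S\ref{sec:transversality}, a generic choice makes $\mathcal{M}$ and the countably many families $\mathfrak{a}^{R}$ regular at once. Every point of $\mathcal{M}$ then satisfies:
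\begin{equation}\label{eq:lower}
  \ind(v_{1})+\ind(v_{2})\ge-\dim N.
\end{equation}

Suppose that $\mathfrak{e}(\Delta(\zeta_{1})\ast\zeta_{2})\ne0$. By Lemma \ref{lemma:evaluation}\ref{e2}, each family $\mathfrak{a}^{R}$ has a rigid solution $(\theta_{R},\eta_{R},u_{R})$. Rigidity means that:
\begin{equation}\label{eq:rigid}
  \ind(u_{R})=-\dim N-1.
\end{equation}
The bounds of \S\ref{sec:bounds} hold uniformly in $R$, since the curvature is supported on the two cylinders $R\le s\le R+1$. Pass to a subsequence along which $\theta_{R}$ converges, $\eta_{R}\to\eta$, and the following limits exist in $C^{\infty}_{\mathrm{loc}}(\R\times\R/\Z)$:
\begin{equation*}
  \begin{aligned}
    v_{1}(s,t)&=\lim u_{R}(s+R,t+\theta_{R})&&\text{in the first positive end},\\
    v_{2}(s,t)&=\lim u_{R}(s+R,t)&&\text{in the second positive end}.
  \end{aligned}
\end{equation*}
Then $v_{i}$ solves \eqref{eq:floer} for $G^{i}_{\eta,s,t}\d t$. By \S\ref{sec:gluing}, we may assume that the convergence towards $s=+\infty$ holds up to the breaking of Floer cylinders of $H^{i}_{t}$.

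Apply Lemma \ref{lemma:confinement} to $u_{R}|_{\Sigma(R)}$. It shows that $K_{\eta}\circ v_{i}\to0$ as $s\to-\infty$. So both cylinders have output $f(\eta)$, and $(\eta,v_{1},v_{2})\in\mathcal{M}$. It also gives an $L$ such that the contractible set $B_{\eta}$ contains $v_{i}(\set{s\le-L})$ and, for large $R$, contains $u_{R}(\Sigma(R-L))$.

Hence, for large $R$, the map $u_{R}$ is homotopic to the concatenation of the constant pair-of-pants at $f(\eta)$, the cylinders $v_{1},v_{2}$, and the Floer cylinders which broke off. The constant has index zero, the Floer cylinders have positive index, and rotating an end does not change the index. Additivity gives:
\begin{equation*}
  \ind(u_{R})\ge\ind(v_{1})+\ind(v_{2}),
\end{equation*}
which is incompatible with \eqref{eq:lower} and \eqref{eq:rigid}.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}}
\label{sec:proof}

Suppose there is a family of balls of capacity $a>c_{1}+c_{2}$ centered on $f$. Equation \eqref{eq:main} is preserved by continuation maps, and $\mathrm{Spec}$ has measure zero. We may therefore increase $c_{1}$ and $c_{2}$ slightly, so that $c_{1}$, $c_{2}$ and $c=c_{1}+c_{2}$ lie outside $\mathrm{Spec}$ while $c<a$ still holds. Propositions \ref{proposition:pss} and \ref{proposition:product} give:
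\begin{equation*}
  1=\beta\cdot f=\mathfrak{e}(\PSS(\beta))=\mathfrak{e}(\Delta(\zeta_{1})\ast\zeta_{2})=0.
\end{equation*}
So no such family exists, and $\mathrm{Gr}(f,\Omega)\le c_{1}+c_{2}$.\hfill$\square$

\begin{thebibliography}{Wen16}

\bibitem[Abo15]{Abo15}
M.~Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, Free Loop Spaces in Geometry and Topology, European Mathematical Society, 2015, pp.~271--486.

\bibitem[AS10]{AS10}
M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

\bibitem[BC25]{BC25}
F.~Bro\'ci\'c and D.~Cant, \emph{Parametric Gromov width of Liouville domains}, arXiv:2504.15207, 2025.

\bibitem[BC26]{BC26}
F.~Bro\'ci\'c and D.~Cant, \emph{Lengths of Reeb chords and Viterbo restriction}, arXiv:2606.16270, 2026.

\bibitem[EG91]{EG91}
Y.~Eliashberg and M.~Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math., vol.~52, part 2, AMS, 1991, pp.~135--162.

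\bibitem[FHS95]{FHS95}
A.~Floer, H.~Hofer, and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem[HS95]{HS95}
H.~Hofer and D.~Salamon, \emph{Floer homology and Novikov rings}, The Floer memorial volume, Progr. Math., vol.~133, Birkh\"auser, 1995, pp.~483--524.

\bibitem[Hut08]{Hut08}
M.~Hutchings, \emph{Floer homology of families I}, Algebr. Geom. Topol. \textbf{8} (2008), 435--492.

\bibitem[MT94]{MT94}
D.~McDuff and L.~Traynor, \emph{The 4-dimensional symplectic camel and related results}, Symplectic Geometry, London Math. Soc. Lecture Note Ser., Cambridge University Press, 1994, pp.~169--182.

\bibitem[PSS96]{PSS96}
S.~Piunikhin, D.~Salamon, and M.~Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, Contact and symplectic geometry, Cambridge University Press, 1996, pp.~171--200.

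\bibitem[Rit13]{Rit13}
A.~Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. \textbf{6} (2013), 391--489.

\bibitem[Sal99]{Sal99}
D.~Salamon, \emph{Lectures on Floer homology}, Symplectic geometry and topology, IAS/Park City Math. Ser., vol.~7, AMS, 1999, pp.~143--229.

\bibitem[Sch95]{Sch95}
M.~Schwarz, \emph{Cohomology operations from $S^{1}$-cobordisms in Floer homology}, Ph.D. thesis, ETH Z\"urich, 1995.

\bibitem[Sei08]{Sei08}
P.~Seidel, \emph{A biased view of symplectic cohomology}, Current Developments in Mathematics 2006, International Press, 2008, pp.~211--253.

\bibitem[Vit92]{Vit92}
C.~Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. \textbf{292} (1992), 685--710.

\bibitem[Vit99]{Vit99}
C.~Viterbo, \emph{Functors and computations in Floer homology with applications I}, Geom. Funct. Anal. \textbf{9} (1999), 985--1033.

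\bibitem[Wen16]{Wen16}
C.~Wendl, \emph{Lectures on symplectic field theory}, arXiv:1612.01009, 2016.

\end{thebibliography}
\end{document}
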